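\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nit}{\noindent}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lp}{\Delta_{\perp}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Speedup of Turbulent Flames by Curvature:\\ the Markstein Monotonicity Problem for the G-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curvature smooths a wrinkled flame, and it is widely expected to lower the turbulent flame speed. Lyu, Xin and Yu confirmed this for the G-equation in planar shear flows. Whether the speed decreases with the Markstein number in general flows has remained open. We answer the question in the negative for smooth periodic incompressible flows. For the equation with the physical cutoff, we show that shear flows are the only planar flows in which the slowdown always holds. In a generic planar flow, we compute the large intensity limit of the speed across the open streamlines. In one of the two crossing directions, this limit is strictly increasing for small Markstein numbers. In the cat's eye flow it is strictly increasing for all Markstein numbers. We also find the limit of the speed at large Markstein numbers in every dimension. It shows that curvature can raise the speed in the cellular flow by an arbitrarily large factor. Finally, speedup occurs without the cutoff. Given a Diophantine direction and a generic weak flow, a small curvature term accelerates the flame either in that flow or in its reverse. The examples include three dimensional shear flows.
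\end{abstract}

\section{Introduction}

A premixed flame is wrinkled by the fluid that carries it. Over long times it advances at a mean rate called the turbulent flame speed. Much of combustion theory is concerned with the dependence of this speed on the flow and on the fuel \cite{Pe}. We study the dependence in level set models. The fluid velocity is $AV(x)$, where $A>0$ is the intensity and $V$ is periodic and incompressible.

\medskip
\nit $\bullet$ ({\bf G-equation}). Let the burnt region be $\{G<0\}$, and let its boundary move with unit speed relative to the fluid. A front that starts flat, with unit normal $p$, is described by
\[
G_t+|DG|+AV(x)\cdot DG=0,\qquad G(x,0)=p\cdot x .
\]
The limit $s_0(A,p)=-\lim_{t\to\infty}G(x,t)/t$ exists and does not depend on $x$ \cite{CNS,XY10}.

\medskip
\nit $\bullet$ ({\bf Curvature G-equation}). Following Markstein \cite{Ma}, one corrects the local burning speed by a multiple of the curvature of the front:
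\begin{equation}\label{cg}
G_t+F[G]=0,\qquad F[G]=(1-d\kappa)_+|DG|+AV(x)\cdot DG,\qquad G(x,0)=p\cdot x .
\end{equation}
Here $\kappa=\dv(DG/|DG|)$, and $d\ge0$ is the Markstein number. The cutoff $a_+=\max\{a,0\}$ keeps burnt gas from becoming unburnt. Equation \eqref{cg} is the model of \cite{GLXY,MMTXY,XYR}. The version without the cutoff is also in use.

The effective burning velocity $\overline H_d=-\lim_{t\to\infty}G(x,t)/t$ exists for the cellular flow \cite{GLXY}, but it can fail to exist in three dimensions \cite{MMTXY}. We therefore work with the leading and trailing speeds
\[
s_d^+(A,p)=\lim_{t\to\infty}\max_x\frac{p\cdot x-G(x,t)}{t},\qquad
s_d^-(A,p)=\lim_{t\to\infty}\min_x\frac{p\cdot x-G(x,t)}{t}.
\]
Both limits always exist. Both equal $\overline H_d$ when the equation homogenizes, and $s_0^\pm=s_0$. All our speedup results bound $s_d^-$ from below, so they concern the whole front.

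\medskip
\nit $\bullet$ ({\bf The monotonicity problem}). A smoother flame has less area and should consume fuel more slowly. This leads to the following question, which the survey of Xin, Yu and Ronney \cite[Section 1.2]{XYR} singles out as an important problem of the subject.

\begin{quote}
{\it Does the curvature correction lower the turbulent flame speed? Is the speed a decreasing function of $d$?}
\end{quote}

The closest earlier work is that of Lyu, Xin and Yu \cite{LXY}. They proved monotonicity for planar shear flows in the model without the cutoff. They also observed that the second order coefficient in the weak flow expansion decreases with $d$. To our knowledge, no incompressible flow violating monotonicity was known.

Our starting point is the analysis of large intensities by Xin and Yu \cite{XY}. They read the growth of the flame speed from the orbits of $V$: an inf-max formula over test functions is equal to an extremal average over invariant measures. In the plane they use the open streamlines to build a first integral of $V$ with linear growth, and this test function keeps the speed across the streamlines bounded. Their paper does not address monotonicity in $d$. We insert such first integrals into the curvature operator and average along the orbits. The total curvature of an open streamline is zero, so the smoothing effect cancels. What remains comes from the cutoff, and it can only accelerate the flame.

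\medskip
\nit{\bf Outline of the paper.}

\medskip
\nit{\bf Section 2:} We fix $d$ and let $A\to\infty$ in a planar flow with open streamlines. Theorem \ref{strong} gives the limiting speed across them. For a generic flow it is strictly increasing in $d$ near $d=0$, in at least one of the two crossing directions.

\medskip
\nit{\bf Section 3:} We find the limit of the speed as $d\to\infty$ and compare it with the growth rate of $s_0$ from \cite{XY}. This gives a converse to \cite{LXY}: among planar flows, only shear flows satisfy monotonicity for all $A$ and $p$ (Theorem \ref{char}).

\medskip
\nit{\bf Section 4:} We turn to weak flows, where the cutoff is inactive. The first effect of curvature is again an average against an invariant measure. Its leading term is cubic in $V$ and takes both signs (Theorem \ref{weak}). In particular, the theorem of \cite{LXY} does not extend to shear flows in $\R^3$.

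\medskip
\nit{\bf Appendix:} We collect the comparison arguments used in the proofs.

\medskip
\nit{\bf Assumptions and notations:}

\nit (1) $\T^n=\R^n/(2\pi\Z)^n$ with $n\ge2$, and $\av{f}$ is the mean of $f$ over $\T^n$.

\nit (2) $V\in C^\infty(\T^n;\R^n)$ satisfies $\dv V=0$ and $\av V=0$. If $n=2$, then $V=(-\psi_{x_2},\psi_{x_1})$ for a periodic stream function $\psi$.

\nit (3) Given the unit vector $p$, we put
\[
u=V\cdot p,\qquad \partial=p\cdot D,\qquad \nabla=D-p\,\partial,\qquad \Lp=\nabla\cdot\nabla,\qquad k'=k-(p\cdot k)p\quad(k\in\R^n).
\]

\nit (4) The direction $p$ is {\it irrational} if it is not parallel to an integer vector. It is {\it Diophantine} if $|p\cdot k|\ge c|k|^{-m}$ for some $c,m>0$ and all $k\in\Z^n\setminus\{0\}$.

\nit (5) A curve with unit normal $\nu$ has curvature $\kappa=\dv\nu$. Thus $\kappa>0$ for a circle with its outer normal.

\section{Strong Planar Flows: the Speed Increases with the Markstein Number}

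In this section $n=2$ and $\psi$ is a Morse function. By a {\it streamline} we mean a nonconstant periodic orbit of $V$ on $\T^2$. It is {\it open} if it is not contractible. A {\it separatrix} is a nonconstant orbit joining two saddles, which may coincide. A {\it critical graph} is a component of a level set of $\psi$ that contains a saddle.

After the extrema and the critical graphs are removed, $\T^2$ splits into finitely many annuli. Each is foliated by streamlines, which are labelled by the value of $\psi$. The annuli made of open streamlines are the {\it channels} $\C_1,\dots,\C_N$. We assume $N\ge1$. This holds whenever the critical values of $\psi$ are distinct, because the Reeb graph of $\psi$ then has a cycle \cite{CEHNP}. Hence our assumptions hold on an open dense subset of $C^\infty(\T^2)$.

\subsection{The Limiting Speed}

Open streamlines are disjoint simple closed curves, so they have a common primitive period $\pm e\in(2\pi\Z)^2$. Let $p$ be one of the two unit vectors normal to $e$. Complete $e$ to a basis $e,e^*$ of the lattice with $L=p\cdot e^*>0$. On an open streamline $\gamma$, let $\nu$ be the unit normal whose lift points to the side on which $p\cdot x\to+\infty$. By the Gauss--Bonnet theorem, $\oint_\gamma\kappa\,ds=0$. Define
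\begin{equation}\label{B}
T(\gamma)=\oint_\gamma\frac{ds}{|D\psi|},\qquad
B_d(\gamma)=\oint_\gamma(1-d\kappa)_+\,ds=|\gamma|+\oint_\gamma(d\kappa-1)_+\,ds ,
\end{equation}
where $|\gamma|$ is the length. The number $T(\gamma)$ is the period of $\gamma$ under $V$.

In the channel $\C_j$ we use the label $\ell=\pm\psi$, with the sign chosen so that $\ell$ increases along $\nu$. It ranges over an open interval $I_j$. Set
\[
\Theta_d=\sum_{j=1}^N\int_{I_j}\frac{T}{B_d}\,d\ell .
\]
This is positive and finite, since $\int_{I_j}T\,d\ell$ is the area of $\C_j$ and $B_d\ge2\pi$. Finally, let $d_0$ be the supremum of all $d$ such that every separatrix contains a point at which $d|\kappa|<1$. There are finitely many separatrices, so $d_0\in(0,\infty]$.

\begin{theo}\label{strong}
For $0\le d<d_0$,
\[
\lim_{A\to\infty}s_d^+(A,p)=\lim_{A\to\infty}s_d^-(A,p)=\frac{L}{\Theta_d}.
\]
The limit is nondecreasing in $d$. For at least one of the two choices of $p$, it is strictly increasing.
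\end{theo}

\begin{cor}\label{generic}
For an open dense set of stream functions there are a direction $p$ and $d_0>0$ with the following property. If $0\le d<d'<d_0$, then $s^-_{d'}(A,p)>s^+_d(A,p)$ for all large $A$.
\end{cor}

\begin{example}[cat's eye flow]
Let $\psi=\sin x_1\sin x_2+\delta\cos x_1\cos x_2$ with $0<\delta<1$. Then
\[
\psi=\tfrac{1+\delta}{2}\cos(x_1-x_2)-\tfrac{1-\delta}{2}\cos(x_1+x_2).
\]
This is a Morse function, and $\{\psi=0\}$ consists of open streamlines with period parallel to $(1,1)$. Since $\psi$ is even about each saddle, the curvature of each separatrix tends to zero at its ends. Hence $d_0=\infty$. The symmetry $x\mapsto-x$ shows that $\Theta_d$ is the same for the two directions $p=\pm(1,-1)/\sqrt2$. In both of them the limiting speed is strictly increasing on $0\le d<\infty$.
\end{example}

The proof of Theorem \ref{strong} follows the front through a channel, across a critical graph, and into the eddies. Fix $d<d_0$. On every separatrix we choose a {\it marked point} at which $d|\kappa|<1$.

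Since $p\cdot e=0$, the solution $G$ is defined on the cylinder $\R^2/\Z e$. All streamlines lift to closed curves there, with the same periods. Fix $\lambda\in\R$. A subset $E$ of the cylinder is {\it burnt at time $t$} if $G\le\lambda$ on $E\times[t,\infty)$. By Lemma \ref{transport}, a streamline $\gamma$ is burnt at time $t$ as soon as $G(\cdot,t)\le\lambda$ on $\gamma$. The same lemma gives:
\begin{equation}\label{round}
\text{if a point of $\gamma$ is burnt at time $t$, then $\gamma$ is burnt at time $t+T(\gamma)/A$.}
\end{equation}

\subsection{Crossing a Channel}

The next lemma combines averaging along closed orbits \cite{FW} with a perturbed test function \cite{Ev}. We place the perturbation inside $g$, so that the level curves stay regular where $g'$ vanishes. At such points the first two derivatives of the test function vanish, and we set $F=0$.

\begin{lem}\label{average}
Let $J\subset I_j$ be a compact interval, let $g\in C^\infty(\R)$ with $g'\ge0$, and let $\eps>0$. There is $\phi\in C^\infty(\C_j)$ such that, for all large $A$,
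\[
\Big|F\big[g(\ell+\phi/A)\big]-g'(\ell)\frac{B_d}{T}\Big|\le\eps\qquad\text{on }\{\ell\in J\}.
\]
\end{lem}

\begin{proof}
The continuous function $f=(1-d\kappa)_+|D\psi|$ has time average $B_d/T$ on each streamline. Choose coordinates $(\ell,a)\in I_j\times\R/\Z$ in which $V=T(\ell)^{-1}\partial_a$. Approximate $f$ by a smooth function, subtract its average in $a$, and integrate in $a$. This yields a smooth $\phi$ for which $f+V\cdot D\phi-B_d/T$ is as small as we wish on $\{\ell\in J\}$. On that set $D\ell\ne0$ and $V\cdot D\ell=0$. Hence
\[
F\big[g(\ell+\phi/A)\big]=g'(\ell+\phi/A)\big(f+V\cdot D\phi+O(1/A)\big).\qedhere
\]
\end{proof}

\begin{lem}\label{channel}
Let $\ell_0<\ell_1$ belong to $I_j$ and let $\eps>0$. For all large $A$, the following holds in every lift of $\C_j$. If $\{\ell=\ell_0\}$ is burnt at time $t_0$, then $\{\ell_0\le\ell\le\ell_1\}$ is burnt at time
\[
t_0+\int_{I_j}\frac{T}{B_d}\,d\ell+\eps .
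\]
\end{lem}

\begin{proof}
Pick $\ell_2>\ell_1$ in $I_j$ and put $J=[\ell_0,\ell_2]$. Choose a smooth increasing $g$ such that
\[
g(\ell_0)=0,\qquad g'>T/B_d\ \text{ on }J,\qquad g(\ell_2)\le\int_{I_j}\frac T{B_d}\,d\ell+\eps .
\]
Let $4\delta=g(\ell_2)-g(\ell_1)$. By Lemma \ref{average} there is $\phi$ such that, for large $A$, the function $\Psi=g(\ell+\phi/A)$ satisfies $F[\Psi]>1$ and $|\Psi-g(\ell)|<\delta$ on $\{\ell\in J\}$. Consider
\[
\Phi=\Psi+\delta-(t-t_0),\qquad \ell\in J,\quad 0\le t-t_0\le g(\ell_1)+2\delta .
\]
Then $\Phi_t+F[\Phi]>0$. Moreover $\Phi>0$ at the initial time and on $\{\ell=\ell_2\}$. By Lemma \ref{sweep}, $G\le\lambda$ on $\{\Phi\le0\}$. At the final time this set contains $\{\ell_0\le\ell\le\ell_1\}$. The final time is less than $t_0+g(\ell_2)$.
\end{proof}

\subsection{Crossing a Critical Graph}

Averaging fails at a critical graph $\Gamma$, where the period is infinite. The convex corner of a front at a saddle may also be unable to advance. The flame gets through by crossing the separatrices at regular points. A related use of the streamline structure appears in the game analysis of \cite{GLXY}.

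For small $\eta>0$, let $N_\eta$ be the component of $\{|\psi-\psi(\Gamma)|\le\eta\}$ in the cylinder that contains $\Gamma$. The set $N_\eta\setminus\Gamma$ is a finite union of annuli foliated by streamlines, which we call {\it collars}. Each separatrix of $\Gamma$ borders two collars, one above the level $\psi(\Gamma)$ and one below. Since $\Gamma$ is connected, any two collars are linked by a chain of such adjacent pairs. As the saddles are nondegenerate,
\begin{equation}\label{log}
T(\gamma)\le C\,\big|\log|\psi(\gamma)-\psi(\Gamma)|\big|\qquad\text{in the collars.}
\end{equation}

\begin{lem}\label{graph}
There is $C$ such that, for every small $\eta$ and all sufficiently large $A$, the following holds. If one boundary streamline of $N_\eta$ is burnt at time $t$, then all of them are burnt at time $t+C\eta|\log\eta|$.
\end{lem}

\begin{proof}
Step 1. Around each marked point of $\Gamma$ take a flow box with coordinates $|a|,|y|\le a_0$, where $y=\psi-\psi(\Gamma)$ and $V=\partial_a$. If $a_0$ is small, the level curves of $\psi$ satisfy $(1-d|\kappa|)|D\psi|\ge3c_0>0$ in all these boxes. Choose a smooth $h\ge0$ with $h(\pm a_0)=0$, $h(0)=c>0$ and $h+|h'|\le c_0$.

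Suppose that $|y_0|\le a_0/2$ and that the segment $\{y=y_0\}$ of a box is burnt at time $t_0$. On each half box $\{\pm(y-y_0)\ge0\}$ consider
\[
\Phi=\pm(y-y_0)-(t-t_0)h(a),\qquad t_0\le t\le t_0+1/A .
\]
We have $\Phi_t+AV\cdot D\Phi=-h-A(t-t_0)h'\ge-c_0$. The function $\Phi(\cdot,t)$ is within $O(1/A)$ of $\pm(y-y_0)$ in $C^2$. So the first term of $F[\Phi]$ is at least $2c_0$ for large $A$, and $\Phi_t+F[\Phi]>0$.

The set $\{\Phi\le0\}$ meets the parabolic boundary only in $\{y=y_0\}$. We apply Lemma \ref{sweep}, starting from $t_0$ and from every later time. It shows that the points $(0,y)$ with $|y-y_0|\le c/A$ are burnt at time $t_0+1/A$.

Step 2. Let $\eta\le a_0/2$. For large $A$ there is $\delta\in[c/(2A),c/A]$ such that $\eta/\delta-\frac12$ is an integer. Consider the streamlines in $N_\eta$ at the levels $y\in(\Z+\frac12)\delta$. They include the boundary streamlines. Call two of them neighbors if they cross a common box at levels that differ by $\delta$.

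Consecutive streamlines in a collar are neighbors. So are the streamlines at the levels $\pm\delta/2$ on the two sides of a separatrix. Hence any two members of the family are joined by a chain of neighbors. By Step 1 and \eqref{round}, a neighbor $\gamma$ of a burnt streamline is burnt after a delay of at most $(1+T(\gamma))/A$. By \eqref{log}, the sum of these delays over the entire family is at most
\[
C\delta\sum_{0\le i\le\eta/\delta-1/2}\big|\log\big((i+\tfrac12)\delta\big)\big|\le C\eta|\log\eta| .\qedhere
\]
\end{proof}

\subsection{The Eddies and the Trailing Speed}

It remains to exclude unburnt pockets that lag behind the front. Define
\[
U(x)=\limsup_{t\to\infty,\ y\to x}\frac{G(y,t)}{t}.
\]
This function is bounded, periodic and upper semicontinuous, and $\max U=-s_d^-$.

\begin{lem}\label{eddy}
For every $A>0$, we have $U=-s_d^-$ on all open streamlines.
\end{lem}

\begin{proof}
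Let $K=\{U=\max U\}\subset\T^2$. This set is closed and nonempty. By Lemma \ref{transport}, it is invariant under the backward flow. So a streamline is either contained in $K$ or disjoint from it. In the second case we call it {\it free}.

Step 1. The functions $G^\eps=\eps G(x,t/\eps)$ solve $\eps G^\eps_t+F[G^\eps]=0$. Their upper relaxed limit for $t>0$ is $tU(x)$. By stability \cite[Section 6]{CIL}, $U$ is a viscosity subsolution of $F[U]=0$. So is $jU$ for every $j>0$. We claim that, for $\varphi\in C^2$,
\begin{equation}\label{touch}
x\in K,\quad D\varphi(x)\ne0,\quad \varphi\ge\varphi(x)\text{ on $K$ near $x$}\qquad\Longrightarrow\qquad F[\varphi](x)\le0 .
\end{equation}
Indeed, after adding $|y-x|^4$ to $\varphi(y)$, the minimum on $K$ is strict. The maximum points of $jU-\varphi$ in a small closed ball then tend to $x$ as $j\to\infty$, and $F[\varphi]\le0$ at these points.

In particular, suppose that near $x\in K$ the set $K$ lies on one side of a smooth curve through $x$. Let the normal $\nu$ point to that side. If $V(x)\cdot\nu=0$, then \eqref{touch} gives $d\kappa(x)\ge1$.

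Step 2. In an annulus of streamlines, the free ones form an open set. Suppose that $\gamma\subset K$ is an endpoint of an interval of free streamlines. By Step 1, $d\kappa\ge1$ on all of $\gamma$, with $\nu$ pointing away from that interval. Then $\oint_\gamma\kappa\,ds>0$. So $\gamma$ is contractible and the free interval lies inside it. Therefore one free streamline in a channel makes the whole channel free. In any other annulus, it makes all streamlines inside it free.

Now suppose that a collar of a critical graph $\Gamma$ is free near $\Gamma$. By Step 1, the marked points on its boundary are not in $K$. Hence the collars across these points are also free near $\Gamma$. Continuing in this way, we find that all collars are free near $\Gamma$, and that no marked point of $\Gamma$ is in $K$.

Step 3. Assume for contradiction that some open streamline is free. By Step 2, all channels are free. The complement of the channels and of the critical graphs bordering them is a union of discs. Going inward from the boundary of such a disc, we pass through an annulus of streamlines. It ends at an extremum, or at a critical graph whose remaining faces are again discs. Repeated use of Step 2 shows that every streamline is free and that $K$ contains no marked point.

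So $K$ consists of critical points and pieces of separatrices. Being closed and backward invariant, it contains a critical point $x_*$. If $x_*$ is an extremum, it is isolated in $K$. If it is a saddle, then $K$ contains no other point of the local stable manifold, since the backward orbit of such a point passes through a marked point. Thus $K$ is locally contained in the unstable manifold. In both cases $K$ lies, near $x_*$, in a smooth curve through $x_*$. Since $V(x_*)=0$, Step 1 gives $d\kappa(x_*)\ge1$ for both normals to this curve. This is impossible.
\end{proof}

\nit{\bf Proof of Theorem \ref{strong}.}
In the cylinder, the lifted channels are ordered in the direction $p$. Two consecutive channels border the same critical graph. Between an open streamline $\gamma$ and $\gamma+e^*$, each channel of the torus is traversed once.

{\it Upper bound.} We refine the first integral used in \cite[Lemma 3.4]{XY}. Choose smooth functions $g_j$ such that $0\le g_j'\le T/B_d$ and $g_j'$ is supported in the interior of a compact interval $J_j\subset I_j$. The sum $\Theta'=\sum_j\int g_j'$ can be made arbitrarily close to $\Theta_d$. Given $\eps>0$, let $\phi_j$ be as in Lemma \ref{average}.

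For large $A$ there is a smooth function $\Phi$ which equals $g_j(\ell+\phi_j/A)$ plus a constant on each lift of $\{\ell\in J_j\}$, and which is locally constant elsewhere. It satisfies $\Phi(x+e)=\Phi(x)$, $\Phi(x+e^*)=\Phi(x)+\Theta'$ and $F[\Phi]\le1+\eps$. Lemma \ref{test}, applied to $L\Phi/\Theta'$, gives $s_d^+\le(1+\eps)L/\Theta'$. Hence $\limsup_{A\to\infty}s_d^+\le L/\Theta_d$.

{\it Lower bound.} Let $\Theta>\Theta_d$. Choose $\eps$ and $\eta$ so small that
\[
\Theta_d+N\eps+NC\eta|\log\eta|\le\Theta .
\]
From each $I_j$ remove an interval of length $\eta$ at each end. Let $E$ be the remaining closed annulus in one lifted channel, and take $\lambda=\max_Ep\cdot x$. Then $E$ is burnt at time $0$.

For large $A$ we apply Lemmas \ref{graph} and \ref{channel} alternately. They show that $E+me^*$ is burnt at time $m\Theta$ for every $m\in\mathbb N$. Since $G(x+e^*,t)=G(x,t)+L$, this means that $G\le\lambda-mL$ on $E$ for $t\ge m\Theta$. Therefore $U\le-L/\Theta$ in the interior of $E$. By Lemma \ref{eddy}, $s_d^-\ge L/\Theta$.

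{\it Monotonicity.} By \eqref{B}, $B_d$ is nondecreasing in $d$. The boundary of a channel contains a saddle, and the nearby open streamlines converge to a curve with a corner there. So their curvature is unbounded. Replacing $p$ by $-p$ changes the sign of $\kappa$. Hence, for at least one choice of $p$, the supremum of $\kappa$ over the channels is $+\infty$. For this choice and any $0\le d<d'$, we have $d'\kappa>1$ on a nonempty open subset of a channel. Then $B_{d'}>B_d$ on an interval of streamlines, and $\Theta_{d'}<\Theta_d$. \qed

\section{Large Markstein Numbers and a Characterization of Shear Flows}

We now drop the Morse assumption and determine exactly which planar flows satisfy monotonicity.

\subsection{The Limit as $d\to\infty$}

When $d$ is large, concave parts of the front advance quickly, while the cutoff prevents convex parts from retreating. The front stays nearly flat and is pulled along by the fastest fluid it meets.

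\begin{theo}\label{large}
Let $n\ge2$, let $p$ be irrational, and put $m=\max_{\T^n}V\cdot p$.

\nit (i) For every $A>0$, $\ \lim_{d\to\infty}s_d^\pm(A,p)=\max\{1,Am\}$.

\nit (ii) For every $\eps>0$ there is $C$ such that $s_d^-(A,p)\ge(m-\eps)A$ whenever $d\ge CA$.
\end{theo}

\begin{proof}
The symbol $-|k'|^2$ of $\Lp$ does not vanish on $\Z^n\setminus\{0\}$. So every continuous periodic function of mean zero is a uniform limit of functions $\Lp w$, with $w$ a trigonometric polynomial. For such $w$ and $\Phi=p\cdot x+\delta w$, we have as $\delta\to0$
\begin{equation}\label{flat}
D\Phi=p+O(\delta),\qquad \kappa|D\Phi|=\delta\Lp w+O(\delta^2).
\end{equation}

(i) Taking $\delta=1/d$ gives $F[\Phi]=(1-\Lp w)_++Au+O(1/d)$. By Lemma \ref{test}, every $f\in C(\T^n)$ with $\av f=1$ satisfies
\[
\min(f_++Au)\le\liminf_{d\to\infty}s_d^-\le\limsup_{d\to\infty}s_d^+\le\max(f_++Au).
\]
Let $M=\max\{1,Am\}$. The choice $f=1-Au$ gives $f_++Au=\max\{1,Au\}$. This proves the upper bound, and also the lower bound if $M=1$. If $M>1$, take a continuous $\chi\ge0$ supported in $\{Au>M-\eps\}$ with $\av\chi=M-1$. Then $f=M-Au-\chi$ has mean one, and $f_++Au\ge M-\eps$ everywhere.

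(ii) Note that $m\ge\av u=0$. Take a continuous $\chi\ge0$ supported in $\{u>m-\eps/3\}$ with $\av\chi=m$. Choose $w$ such that $-\Lp w$ is within $\eps/3$ of $m-u-\chi$. With $\delta=A/d$, formula \eqref{flat} gives
\[
F[\Phi]\ge A\big((-\Lp w)_++u-O(\delta)\big)\ge A\big(m-\tfrac23\eps-O(\delta)\big).
\]
The claim follows from Lemma \ref{test}.
\end{proof}

\subsection{Comparison with the Inviscid Growth Rate}

We use two results of \cite{XY}. By Theorem 3.1 and Lemma 3.2 there,
\begin{equation}\label{cp}
\lim_{A\to\infty}\frac{s_0(A,p)}{A}=c_p:=\inf_{\phi\in C^1(\T^n)}\max_{\T^n}V\cdot(p+D\phi)=\max_\sigma\int_{\T^n}V\cdot p\,d\sigma ,
\end{equation}
where $\sigma$ ranges over the invariant probability measures of $V$. In particular, $c_p$ is continuous in $p$. By Theorem 3.3 there, if $n=2$ then $c_q=0$ for some unit vector $q$.

A planar flow is a {\it shear flow} if $V(x)=v(q\cdot x)q^\perp$ for some unit vector $q$ and some function $v$.

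\begin{theo}\label{char}
Let $n=2$. The following are equivalent.

\nit (i) $V$ is a shear flow.

\nit (ii) For all $A$ and $p$, the function $d\mapsto s_d^+(A,p)$ is nonincreasing on $[0,\infty)$.

\nit (iii) For all $A$, $p$ and $d$, we have $s_d^-(A,p)\le s_0(A,p)$.

\smallskip
\nit If $V$ is not a shear flow, there is an open arc of directions with the following property. For every irrational $p$ in it there are $c,C>0$ such that
\begin{equation}\label{gap}
s_d^-(A,p)\ge s_0(A,p)+cA\qquad\text{whenever $A\ge C$ and $d\ge CA$.}
\end{equation}
\end{theo}

\begin{proof}
Suppose that $V$ is not a shear flow, and take $q$ with $c_q=0$. If $V\cdot q$ vanished identically, incompressibility would make $V$ a shear flow. Since $V\cdot q$ has mean zero, it follows that $\max V\cdot q>0=c_q$. By continuity, $\max V\cdot p>c_p$ on an arc around $q$. Theorem \ref{large}(ii) and \eqref{cp} give \eqref{gap}. Hence (iii) implies (i). It is clear that (ii) implies (iii).

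Now let $V$ be a shear flow. The main theorem of \cite{LXY} states the following. For $d>0$, the equation without the cutoff has a solution $\Phi-H_dt$, where $\Phi=p\cdot x+w(q\cdot x)$ and $w$ is smooth with the same period as $v$. Moreover $H_d$ is nonincreasing in $d$, and $H_d\to s_0$ as $d\to0$.

For this $\Phi$ we have $V\cdot D\Phi=u$, and so
\[
F[\Phi]=(H_d-Au)_++Au=\max\{H_d,Au\}.
\]
Lemma \ref{test} gives $H_d\le s_d^+\le\max\{H_d,A\max u\}$. Lemma \ref{transport}, along a straight orbit on which $u$ is maximal, gives $s_d^+\ge A\max u$ for all $d\ge0$. Thus $s_d^+=\max\{H_d,A\max u\}$ for $d>0$; compare \cite{MMTXY}. This quantity is nonincreasing in $d$ and is at most $s_0$. So (i) implies (ii).
\end{proof}

\begin{example}[cellular flow]
Let $\psi=\sin x_1\sin x_2$. Here $\overline H_d$ exists \cite{GLXY}, and $s_0(A,p)=O(A/\log A)$; see \cite[Section 3.4]{XY}. For every irrational $p$, Theorem \ref{large}(ii) gives
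\[
\frac{\overline H_d(A,p)}{\overline H_0(A,p)}\ge c\log A\qquad\text{for $A\ge C$ and $d\ge CA$.}
\]
So the speed with curvature is not bounded by any constant multiple of the speed without it.
\end{example}

\section{Weak Flows: Speedup without the Cutoff}

The results so far rely on the cutoff. We now exhibit a second mechanism, which does not. Let $n\ge2$ and let $p$ be Diophantine. Then there are unique smooth periodic functions $w,z$ of mean zero such that
\[
\partial w=-u,\qquad \partial z=\Lp w .
\]
Define
\begin{equation}\label{Lambda}
\Lambda(V,p)=\tfrac12\av{z^2\,\partial u-|\nabla w|^2\Lp w},\qquad S(V,p)=\tfrac12\av{|\nabla z|^2}.
\end{equation}

\begin{theo}\label{weak}
The following hold for \eqref{cg}, both with and without the cutoff.

\nit (i) As $A\to0$, uniformly for $\tau$ in bounded subsets of $[0,\infty)$,
\[
s^\pm_{\tau A}(A,p)-s_0(A,p)=A^4\big(\Lambda\tau-S\tau^2\big)+O(A^5).
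\]

\nit (ii) Suppose that $V$ is real analytic. For every small $A>0$ there is a unit vector $p_A=p+O(A)$ such that
\[
s_d^\pm(A,p_A)=s_0(A,p_A)+\mu_Ad+O(d^2)\quad\text{as }d\to0,\qquad\text{where }\mu_A=\Lambda A^3+O(A^4).
\]

\nit (iii) We have $\Lambda(-V,p)=-\Lambda(V,p)$. Moreover $\Lambda(V,p)\ne0$ for $V$ in an open dense set of smooth flows.
\end{theo}

Thus, for a generic flow $V$, a small curvature term accelerates the flame in one of the weak flows $AV$ and $-AV$. If $\Lambda>0$, part (ii) gives a fixed flow and direction in which {\it every} sufficiently small $d>0$ raises the speed.

\subsection{The Curvature Average along Characteristics}

As in \cite[Section 2]{XY} and \cite{LXY}, we differentiate the cell problem with respect to its parameter. We then integrate against an invariant density of the characteristic flow. The next lemma evaluates the resulting average.

\begin{lem}\label{cubic}
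Let $\Phi=p\cdot x+Aw_1+A^2w_2+\cdots$ and $\sigma=1+A\sigma_1+\cdots$ be formal series with smooth coefficients. Assume that all $Dw_j$ and $\sigma_j$ are periodic, that $\av\sigma=1$, and that $\av{\partial w_1}=0$. Put $\nu=D\Phi/|D\Phi|$, $\kappa=\dv\nu$ and $b=\nu+AV$. If $|D\Phi|+AV\cdot D\Phi$ is independent of $x$ and $\dv(\sigma b)=0$, then
\[
-\av{\kappa|D\Phi|\sigma}=\Lambda A^3+O(A^4).
\]
\end{lem}

\begin{proof}
Since $\kappa=\dv b$, we have $\av{\kappa\sigma}=-\av{\sigma b\cdot D\log\sigma}=0$. Therefore
\begin{equation}\label{reduce}
-\av{\kappa|D\Phi|\sigma}=A\av{\kappa\sigma\,V\cdot D\Phi}.
\end{equation}
The first two orders of the equation for $\Phi$ are
\begin{equation}\label{orders}
\partial w_1=-u,\qquad \partial w_2+\tfrac12|\nabla w_1|^2+V\cdot Dw_1=\text{constant}.
\end{equation}
So $Dw_1=Dw+\xi$ for a constant vector $\xi\perp p$. Next,
\[
\nu=p+A\nabla w_1+A^2\nu_2+\cdots,\qquad \nu_2=\nabla w_2-\partial w_1\nabla w_1-\tfrac12|\nabla w_1|^2p .
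\]
Hence $\kappa=A\Lp w+A^2\dv\nu_2+\cdots$. The equation for $\sigma$ gives $\partial\sigma_1=-\Lp w$, so $\sigma_1=-z$.

The coefficient of $A^2$ in \eqref{reduce} is $\av{u\Lp w}=\av{\nabla\partial w\cdot\nabla w}=0$. The coefficient of $A^3$ is
\begin{equation}\label{three}
\av{u\dv\nu_2}+\av{(V\cdot Dw_1)\Lp w}-\av{uz\Lp w}.
\end{equation}
Integration by parts gives
\[
\av{u\dv\nu_2}=\av{\nu_2\cdot D\partial w_1}
=\av{\nabla w_2\cdot\nabla\partial w_1}-\tfrac12\av{\partial\big(\partial w_1|\nabla w_1|^2\big)}
=\av{\partial w_2\,\Lp w}.
\]
By \eqref{orders}, the first two terms of \eqref{three} add up to $-\frac12\av{|\nabla w_1|^2\Lp w}$. We may replace $w_1$ by $w$ here, because $\av{\Lp w}=0$ and $\av{(\xi\cdot\nabla w)\Lp w}=0$. The last term of \eqref{three} equals $-\av{uz\,\partial z}=\frac12\av{z^2\partial u}$. The total is $\Lambda$.
\end{proof}

\begin{lem}\label{triad}
Let $k_1,k_2\in\Z^n$ be linearly independent and let $k_3=-k_1-k_2$. Put $\alpha_j=p\cdot k_j$ and $t_j=|k_j'|^2/\alpha_j^2$. If $u=\sum_{j=1}^3a_j\sin(k_j\cdot x)$, then $\Lambda=a_1a_2a_3R$, where
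\[
R=\frac{|k_1'|^2|k_2'|^2-(k_1'\cdot k_2')^2}{2\alpha_1\alpha_2\alpha_3}-\frac14\big(\alpha_1t_2t_3+\alpha_2t_3t_1+\alpha_3t_1t_2\big).
\]
\end{lem}

\begin{proof}
We have $w=\sum_j(a_j/\alpha_j)\cos(k_j\cdot x)$ and $z=-\sum_ja_jt_j\sin(k_j\cdot x)$. Only products containing all three modes contribute to \eqref{Lambda}, and
\[
\av{\cos(k_1\cdot x)\sin(k_2\cdot x)\sin(k_3\cdot x)}=-\tfrac14 .
\]
With sums over cyclic permutations of the indices, this gives
\[
\av{z^2\partial u}=-\frac{a_1a_2a_3}{2}\sum\alpha_1t_2t_3,\qquad
\av{|\nabla w|^2\Lp w}=\frac{a_1a_2a_3}{2\alpha_1\alpha_2\alpha_3}\sum|k_1'|^2\,k_2'\cdot k_3' .
\]
Since $k_3'=-k_1'-k_2'$, the last sum equals $-2\big(|k_1'|^2|k_2'|^2-(k_1'\cdot k_2')^2\big)$.
\end{proof}

\nit{\bf Proof of Theorem \ref{weak}.}
(i) We solve
\begin{equation}\label{cell}
(1-d\kappa)|D\Phi|+AV\cdot D\Phi=h
\end{equation}
by formal series $\Phi=p\cdot x+\sum_{j\ge1}A^jw_j$ and $h=1+\sum_{j\ge1}A^jh_j$, with $w_j$ periodic and of mean zero. At order $j$ the equation has the form $(\partial-d\Lp)w_j=h_j+R_j$. Here $R_j$ is a polynomial in $d$, $V$ and the derivatives of $w_1,\dots,w_{j-1}$. We take $h_j=-\av{R_j}$. The symbol $ip\cdot k+d|k'|^2$ has modulus at least $|p\cdot k|$. So, by induction, $w_j$ is smooth in $(x,d)\in\T^n\times\R$ and $h_j$ is smooth in $d$.

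Truncate the series after $A^4$. For $d\in[0,1]$ and small $A$, the truncated function satisfies $d\kappa<1$, so the cutoff is inactive. Lemma \ref{test} gives, uniformly in $d\in[0,1]$,
\begin{equation}\label{expand}
s_d^\pm(A,p)=1+\sum_{j=1}^4A^jh_j(d)+O(A^5).
\end{equation}
The first two orders of \eqref{cell} give $h_1=0$, $(\partial-d\Lp)w_1=-u$, and
\[
(\partial-d\Lp)w_2+\tfrac12|\nabla w_1|^2+d\,\partial|\nabla w_1|^2+V\cdot Dw_1=h_2 .
\]
Taking the mean, we recover the coefficient found in \cite{LXY}:
\[
h_2(d)=\tfrac12\av{|\nabla w_1|^2}=\frac12\sum_{k\ne0}\frac{|k'|^2|\hat u_k|^2}{(p\cdot k)^2+d^2|k'|^4}=h_2(0)-Sd^2+O(d^4).
\]

Now differentiate \eqref{cell} in $d$ at $d=0$. With $b$ as in Lemma \ref{cubic}, we get
\[
b\cdot D\Big(\frac{\partial\Phi}{\partial d}\Big)-\kappa|D\Phi|=\sum_jA^jh_j'(0).
\]
The equation $\dv(\sigma b)=0$ has a formal solution with $\av\sigma=1$, because at each order it prescribes $\partial\sigma_j$ as a divergence. Multiply by $\sigma$ and take the mean. Lemma \ref{cubic} gives $h_3'(0)=\Lambda$. To finish, subtract \eqref{expand} at $d=0$ from \eqref{expand} at $d=\tau A$.

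\smallskip
(ii) We use Kolmogorov's theorem \cite{Ko,Ch} in the following form. Let $K_A(x,q)$ be real analytic in $(A,x,q)$ near $\{0\}\times\T^n\times\{p\}$, with $K_0=\frac12|q|^2$ and $p$ Diophantine. For small $|A|$, the Hamiltonian $K_A$ has an invariant Lagrangian graph $\{q=D\Phi_A(x)\}$, where $D\Phi_A$ is periodic and $D\Phi_0=p$. The flow on this graph is conjugate to the translation flow with velocity $p$. The graph and the conjugacy are real analytic in $(A,x)$.

Apply this to $K_A=\frac12(|q|+AV\cdot q)^2$. The Hamiltonian is constant on the graph. Multiply $\Phi_A$ by a positive constant so that $p_A=\av{D\Phi_A}$ is a unit vector. Then $|D\Phi_A|+AV\cdot D\Phi_A$ is constant, and by Lemma \ref{test} it equals $s_0(A,p_A)$.

The projection of the Hamiltonian vector field is a constant multiple of $b=D\Phi_A/|D\Phi_A|+AV$. Hence $b$ has an invariant density $\sigma$ of mean one, analytic in $(A,x)$. Since $|p_A|=1$, the Taylor series of $\Phi_A$ satisfies $\av{\partial w_1}=0$. Lemma \ref{cubic} gives
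\[
\mu_A:=-\av{\kappa|D\Phi_A|\sigma}=\Lambda A^3+O(A^4).
\]
Because $b$ is conjugate to a Diophantine translation, there is a smooth periodic $\phi$ with $b\cdot D\phi-\kappa|D\Phi_A|=\mu_A$. For small $d$ the cutoff is inactive on $\Phi_A+d\phi$, and
\[
F[\Phi_A+d\phi]=s_0(A,p_A)+\mu_Ad+O(d^2).
\]
Lemma \ref{test} completes the proof of (ii).

\smallskip
(iii) The map $V\mapsto\Lambda(V,p)$ is a continuous cubic form on the space of smooth flows. So it is odd, and it suffices to show that it is not identically zero.

For fixed $p$, the quantity $R$ in Lemma \ref{triad} is a rational function of $(k_1,k_2)\in\R^{2n}$. Take $k_1=p+q$ and $k_2=p-q$, where $q\perp p$ is a unit vector. Then $R=\frac12$. A nonzero polynomial cannot vanish on all of $\Z^{2n}$, so $R\ne0$ for some linearly independent $k_1,k_2\in\Z^n$. No $k_j$ is parallel to $p$. Hence there are vectors $v_j\perp k_j$ with $v_j\cdot p=1$. The flow $V=\sum_jv_j\sin(k_j\cdot x)$ is incompressible and has $\Lambda=R\ne0$. \qed

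\subsection{Two Explicit Flows}

Let $k_1$ and $k_2$ be the first two coordinate vectors. At $\bar p=(k_1+k_2)/\sqrt2$ we have $t_1=t_2=1$, $t_3=0$ and $R=\sqrt2/4$. So $R>0$ for all $p$ near $\bar p$.

\begin{example}[a planar flow with three modes]
Let $\psi=\cos x_1+\cos x_2+\cos(x_1+x_2)$. Then $a_1a_2a_3=p_1p_2(p_1-p_2)$. Hence $\Lambda>0$ for every Diophantine $p$ near $\bar p$ with $p_1>p_2$.
\end{example}

\begin{example}[a shear flow in $\R^3$]
Let $V=\big(0,\,0,\,\sin x_1+\sin x_2-\sin(x_1+x_2)\big)$. Then $a_1a_2a_3=p_3^3$. Hence $\Lambda>0$ for every Diophantine $p$ near $\bar p$ with $p_3>0$. So the monotonicity theorem of \cite{LXY} is false in three dimensions, for the same equation without the cutoff.
\end{example}

\section{Appendix: Comparison Arguments for the Curvature G-equation}

Solutions are understood in the viscosity sense, with the semicontinuous envelopes of $F$ at points where the gradient vanishes. See \cite{CIL,Gi} for the general theory and \cite{GLXY,XYR} for equation \eqref{cg}.

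\medskip
\nit{\bf $\bullet$ Existence and comparison.} With or without the cutoff, \eqref{cg} has a unique continuous solution such that $G-p\cdot x$ is periodic. In this class, a subsolution and a supersolution that are ordered initially remain ordered. It follows that $\max_x(G-p\cdot x)$ is subadditive in $t$, that $\min_x(G-p\cdot x)$ is superadditive, and that both are $O(t)$. Hence $s_d^\pm$ exist.

\medskip
\nit{\bf $\bullet$ Test functions.}

\begin{lem}\label{test}
Let $\Phi-p\cdot x\in C^2(\T^n)$. Suppose that $D^2\Phi=0$ wherever $D\Phi=0$, and put $F[\Phi]=0$ at such points. Then, with or without the cutoff,
\[
\min F[\Phi]\le s_d^-\le s_d^+\le\max F[\Phi].
\]
\end{lem}

\begin{proof}
The function $\Phi-t\max F[\Phi]-C$ is a subsolution, and $\Phi-t\min F[\Phi]+C$ is a supersolution. For large $C$ they enclose $G$ at $t=0$, and hence at all times.
\end{proof}

\nit{\bf $\bullet$ Transport.}

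\begin{lem}\label{transport}
For the equation with the cutoff, $G(\xi(t),t)$ is nonincreasing along every solution of $\dot\xi=AV(\xi)$.
\end{lem}

\begin{proof}
The first term of $F$ is nonnegative, so $G_t+AV\cdot DG\le0$ in the viscosity sense. In the smooth coordinates that move with the flow, this says that the time derivative is nonpositive.
\end{proof}

\nit{\bf $\bullet$ Local barriers.}

\begin{lem}\label{sweep}
Let $\Omega$ be a bounded open subset of the plane or of the cylinder, and let $Q=\overline\Omega\times[t_0,t_1]$. Let $\Phi$ be smooth near $Q$, with $D\Phi\ne0$ and $\Phi_t+F[\Phi]>0$ on $Q$. Suppose that $G\le\lambda$ at all points of the parabolic boundary of $Q$ where $\Phi\le0$. Then $G\le\lambda$ on $Q\cap\{\Phi\le0\}$.
\end{lem}

\begin{proof}
Fix $\eps>0$. On the compact part of the parabolic boundary where $G\ge\lambda+\eps$, the function $\Phi$ has a positive lower bound. So there is a smooth $h>\lambda+\eps$ with $h'>0$ and $h(0)\le\lambda+2\eps$ such that $h(\Phi)\ge G$ on the whole parabolic boundary. Since $F[h(\Phi)]=h'(\Phi)F[\Phi]$, the function $h(\Phi)$ is a strict classical supersolution. Hence $G-h(\Phi)$ cannot have a positive maximum on $Q$. Therefore $G\le\lambda+2\eps$ where $\Phi\le0$, and we let $\eps\to0$.
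\end{proof}

\section{Concluding Remarks}

The turbulent flame speed of the curvature G-equation is not a decreasing function of the Markstein number. In the plane and with the cutoff, monotonicity for all intensities and directions characterizes shear flows. It fails in generic strong planar flows at arbitrarily small Markstein numbers. In the cellular flow it fails by an unbounded factor at large Markstein numbers. Removing the cutoff does not restore it, even for shear flows in three dimensions.

Two questions are not settled here. We do not know whether a small Markstein number can accelerate the flame in the standard cellular flow. We also do not have a characterization like Theorem \ref{char} for the equation without the cutoff.

\end{document}
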